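\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HG}{\mathcal{H}}
\newcommand{\lca}{\operatorname{lca}}

\title{Drawings with $k$ fans per edge need\\ almost exactly $k\log k$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Drawings with $k$ fans per edge}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Consider a simple drawing of a graph in which the edges crossing any given edge can be split into $k$ fans or, more generally, contain no matching of size~$k+1$. We prove that its edges can be colored with $O(k\log k)$ colors so that crossing edges receive different colors. The best previous bound was $O(k^3\log k)$. We also construct straight-line drawings of this kind that require $\Omega(k\log k/\log\log k)$ colors. Hence the upper bound is optimal up to a factor $O(\log\log k)$ and, unlike for $k$-planar drawings, no linear bound holds.
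\end{abstract}

\section{Introduction}

Graph drawing beyond planarity studies drawings whose crossings obey a local rule, and asks how much of the structure of planar graphs survives under that rule; see~\cite{survey} for an overview. A basic test is whether such a drawing splits into few crossing-free layers.

\textbf{Coloring a drawing.}
A \emph{proper coloring} of a drawing~$\Gamma$ colors its edges so that crossing edges receive different colors. We write $\chi(\Gamma)$ for the least number of colors in a proper coloring. This number, also called the \emph{topological thickness} of~$\Gamma$, is an upper bound on the \emph{thickness} of the graph~\cite{tutte}, the least number of planar subgraphs that cover its edges. Kainen~\cite{kainen} noted that the greedy algorithm colors every $k$-planar drawing, that is, every drawing with at most $k$ crossings per edge, with $k+1$ colors. On the other hand, sparsity of the graph is not enough to bound~$\chi(\Gamma)$: drawings of matchings without three pairwise crossing edges can require arbitrarily many colors~\cite{pawlik}.

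\textbf{From one fan to $k$ fans.}
A \emph{fan} is a set of edges with a common endpoint. In the fan-planar drawings of Kaufmann and Ueckerdt~\cite{KU}, the edges crossing any given edge form a single fan. Every edge may then have arbitrarily many crossings, and Kainen's argument fails. Nevertheless, Cheong, Pfister, and Schlipf~\cite{CPS} proved that three colors suffice for every strongly fan-planar drawing. They did so by classifying the chordless cycles of crossing edges, a method that is specific to a single fan.

The common generalization of the two settings allows $k$ fans per edge. Following Hendrey, Karol, and Wood~\cite{HKW}, we call a drawing \emph{$k$-cover-planar} if the edges crossing any given edge have a vertex cover of size at most~$k$, and \emph{$k$-matching-planar} if they contain no matching of size~$k+1$. The two notions agree up to a factor of two in~$k$. They include the $k$-planar and the fan-planar drawings, and they also appear in work on grids in topological graphs~\cite{AFPS}, on geometric intersection graphs~\cite{MSSU}, and on two-layer drawings~\cite{ORS}.

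Let $f(k)$ be the largest value of $\chi(\Gamma)$ over all simple $k$-matching-planar drawings. A set of $k+1$ pairwise crossing edges shows that $f(k)\ge k+1$. Hendrey, Karol, and Wood~\cite{HKW} proved that $f(k)=O(k^3\log k)$. A bounded coloring of this kind is the first step in the proof of their product structure theorem.

\textbf{Our contribution.}
We determine $f(k)$ up to a doubly logarithmic factor:
\[
  \Omega\!\left(\frac{k\log k}{\log\log k}\right)\;\le\; f(k)\;\le\; O(k\log k).
\]
The upper bound (Theorem~\ref{thm:upper} and Corollary~\ref{cor:simple}) only requires that adjacent edges do not cross, and its proof is a polynomial-time algorithm. The lower bound (Theorem~\ref{thm:lower}) holds for straight-line $k$-cover-planar drawings of bipartite graphs. These graphs have thickness at most $\lceil k/4\rceil$. So for large~$k$, coloring the given drawing, as in~\cite{kainen,CPS}, can overestimate the thickness by an unbounded factor.

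We do not close the remaining $\log\log k$ gap. Our results are asymptotic in~$k$, and they do not decide the question of~\cite{CPS} whether some fan-planar graph has thickness exactly three.

\textbf{Methods.}
For the upper bound we repeatedly select a small separating set of vertices and give the uncolored edges at each selected vertex one color. The difficulty is that colors stay visible: an unselected vertex may have edges to many selected vertices, and this one fan carries all their colors across other edges. We show that all such old colors can be retired within $O(\log k)$ rounds, each of which introduces only $O(k)$ new ones. The lower bound shows that fans carrying many colors are a real obstruction.

Several ingredients are adapted from earlier work. Our separator is a version for curves of the shortest-path separators of Lipton and Tarjan~\cite{LT} and Thorup~\cite{thorup}. Neighborhoods of shortest paths have been used in a similar way for unit disk graphs~\cite{YXD,HHZ} and for pursuit games on string graphs~\cite{cops}. Treating breadth-first layers separately goes back to Baker~\cite{baker}, and repeatedly halving a prescribed vertex set is the standard way to build tree-decompositions~\cite{RS}. The lower bound uses the edge count behind the thickness of complete bipartite graphs~\cite{BHM}.

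\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and have no loops, parallel edges, or isolated vertices. In a \emph{drawing}, the vertices are distinct points of the plane and the edges are Jordan arcs with no vertex in their interior. Any two edges have finitely many common points, and they \emph{cross} if they have a common interior point. A drawing is \emph{simple} if any two edges have at most one common point, endpoints included. Logarithms are binary.

A $k$-cover-planar drawing is $k$-matching-planar. Conversely, a $k$-matching-planar drawing is $2k$-cover-planar, because the endpoints of a maximal matching form a vertex cover.

In Sections~\ref{sec:sep} and~\ref{sec:upper} we fix an integer $k\ge1$ and a $k$-cover-planar drawing of a graph~$\G$, which need not be simple. For each edge~$e$ we fix a set $A(e)$ of at most~$k$ vertices such that every edge crossing~$e$ has an endpoint in~$A(e)$. We call these vertices the \emph{anchors} of~$e$.

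Two edges \emph{meet} if they cross or share an endpoint. The \emph{contact graph}~$\HG$ has the edges of~$\G$ as its nodes, two of them being adjacent if they meet. We call a set of edges \emph{connected} if it is connected in~$\HG$, and define its \emph{components} accordingly. For a set~$Q$ of edges, $N[Q]$ consists of~$Q$ and all edges that meet an edge of~$Q$. For a set~$F$ of edges and a set~$Z$ of vertices, $F-Z$ is the set of edges of~$F$ with no endpoint in~$Z$. A vertex is \emph{incident} to~$F$ if it is an endpoint of an edge of~$F$.

The components of~$\HG$ can be colored independently, so we assume that $\HG$ is connected. We fix an edge~$e_0$ and a breadth-first search tree of~$\HG$ rooted at~$e_0$. The \emph{layer}~$E_i$ consists of the edges at distance~$i$ from~$e_0$ in~$\HG$. Edges that meet lie in the same layer or in consecutive layers. A \emph{root path} is the set of edges of~$\G$ that form a path from some node to~$e_0$ in the search tree. It contains at most one edge from each layer.

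\section{Separating along three paths}
\label{sec:sep}

In this section we show that every layer has balanced separators with $O(k)$ vertices. This is the only place where the upper bound uses the topology of the plane. Different root paths may cross each other many times, so the usual argument with fundamental cycles does not apply directly. We replace it by a parity argument.

\begin{lemma}
\label{lem:paths}
For every set $W$ of vertices there are root paths $Q_1,Q_2,Q_3$ such that every component of $\HG-N[Q_1\cup Q_2\cup Q_3]$ is incident to at most $|W|/2$ vertices of~$W$.
\end{lemma}

\begin{proof}
Place a new vertex at every crossing, and subdivide each of the resulting arcs once. This gives a connected simple plane graph~$P$ with at least three vertices. Add edges to~$P$ to obtain a plane triangulation~$T$ with the same vertex set. Fix an endpoint~$r$ of~$e_0$. For each vertex~$z$ of~$T$, choose an edge of~$\G$ that contains the point~$z$, and let $Q_z$ be the root path starting at this edge. Consecutive edges of a root path meet, so $P$ contains a path~$\gamma_z$ from~$z$ to~$r$ that runs inside the edges of~$Q_z$.

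Let $S$ be a set of vertices of~$T$. Call a component of $\HG-N[\bigcup_{z\in S}Q_z]$ \emph{big for~$S$} if it is incident to more than $|W|/2$ vertices of~$W$. No vertex is incident to two components, so at most one component is big for~$S$. If $S'\subseteq S$, then a component that is big for~$S$ is contained in one that is big for~$S'$.

Suppose that the lemma is false. Then there is a big component for the vertex set of every face of~$T$. Hence, for every edge $ab$ of~$T$, there is a unique big component $D_{ab}$ for~$\{a,b\}$. Adding edge sets modulo two, let
\[
  C_{ab}=\gamma_a+ab+\gamma_b .
\]
All degrees in $C_{ab}$ are even. Recall that a point not on an even subgraph~$C$ of~$T$ is \emph{inside}~$C$ if a generic curve from the point to infinity crosses~$C$ an odd number of times. This parity does not depend on the curve, and it is additive in~$C$.

Every vertex of $C_{ab}$ lies on an edge of $Q_a\cup Q_b$, and no edge of $D_{ab}$ meets such an edge. Therefore the edges of $D_{ab}$ form a connected subgraph of~$T$ that is disjoint from~$C_{ab}$. We put $\delta(ab)=1$ if this subgraph lies inside~$C_{ab}$, and $\delta(ab)=0$ otherwise.

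Consider a face $abc$ of~$T$, and let $q$ be a vertex incident to the big component for $\{a,b,c\}$. Then $q$ is incident to each of $D_{ab}$, $D_{bc}$, and $D_{ca}$. The sum $C_{ab}+C_{bc}+C_{ca}$ is the triangle~$abc$, since each of $\gamma_a,\gamma_b,\gamma_c$ occurs twice in it. Thus $\delta(ab)+\delta(bc)+\delta(ca)$ is odd if and only if $q$ lies inside this triangle. As $q$ is a vertex of~$T$ other than $a,b,c$, this happens if and only if $abc$ is the outer face. The sum of these expressions over all faces is therefore odd. But it counts every $\delta(ab)$ exactly twice, a contradiction. \qed
\end{proof}

From now on, let $K=9(k+2)$.

\begin{corollary}
\label{cor:sep}
For every layer $F$ and every set $W$ of vertices, there is a set $Z$ of at most $K$ vertices such that every connected subset of $F-Z$ is incident to at most $|W|/2$ vertices of~$W$.
\end{corollary}

\begin{proof}
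Let $F=E_i$, and take the three root paths from Lemma~\ref{lem:paths}. At most nine of their edges lie in $E_{i-1}\cup E_i\cup E_{i+1}$. Let $Z$ consist of the endpoints and the anchors of these edges, so that $|Z|\le 9(k+2)$. An edge of $F\cap N[Q_1\cup Q_2\cup Q_3]$ equals or meets one of these nine edges, and hence has an endpoint in~$Z$. So every connected subset of $F-Z$ lies in a component of $\HG-N[Q_1\cup Q_2\cup Q_3]$. \qed
\end{proof}

\section{Coloring with $O(k\log k)$ colors}
\label{sec:upper}

An \emph{owner coloring} of a set of edges gives each edge a color and designates one of its endpoints as its \emph{owner}, in such a way that any two crossing edges of the same color have the same owner. Our main theorem is the following.

\begin{theorem}
\label{thm:upper}
Let $k\ge1$ and $d=\lceil 4\log(k+2)\rceil+15$. The edges of every $k$-cover-planar drawing have an owner coloring with at most $54(k+2)\,d$ colors.
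\end{theorem}

\begin{corollary}
\label{cor:simple}
If $\Gamma$ is a $k$-matching-planar drawing in which adjacent edges do not cross, then $\chi(\Gamma)=O(k\log k)$. In particular, $f(k)=O(k\log k)$.
\end{corollary}

\begin{proof}
The drawing is $2k$-cover-planar, so Theorem~\ref{thm:upper} applies. Edges with the same owner are adjacent and do not cross. Hence an owner coloring is proper. \qed
\end{proof}

If adjacent edges may cross, then $\chi(\Gamma)$ is unbounded even for drawings of stars. Hendrey, Karol, and Wood~\cite{HKW} showed that it is bounded by a function of~$k$ and~$t$ when no $t$ edges with a common endpoint pairwise cross. The dependence on~$k$ is near-linear in this setting too.

\begin{corollary}
\label{cor:nonsimple}
For every $t$ there is a constant $c_t$ such that $\chi(\Gamma)\le c_t\,k\log(k+2)$ for every $k\ge1$ and every $k$-matching-planar drawing $\Gamma$ in which no $t$ edges with a common endpoint pairwise cross.
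\end{corollary}

\begin{proof}
Take an owner coloring from Theorem~\ref{thm:upper}, and consider the edges owned by one vertex~$x$. After removing a small disk around~$x$, they become curves grounded on a circle, and two of these curves intersect exactly if the edges cross. Their intersection graph is thus an outerstring graph without a clique of size~$t$. By a theorem of Rok and Walczak~\cite{RW}, the chromatic number of such a graph is bounded by a function of~$t$. Give each edge the pair consisting of its color in the owner coloring and its color among the edges with the same owner. \qed
\end{proof}

Theorem~\ref{thm:upper} follows from the next lemma. Put $s=Kd$. We will use that
\begin{equation}
\label{eq:size}
  1+s+ks^2<2^d .
\end{equation}
Indeed, with $\kappa=k+2$ we have $d\le 4\log\kappa+16\le16\sqrt{\kappa}$, and so
\[
  1+s+ks^2\le\kappa s^2=81\kappa^3d^2\le 81\cdot256\,\kappa^4<2^{15}\kappa^4\le 2^d .
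\]

\begin{lemma}
\label{lem:key}
Every layer $F$ has an owner coloring with $3s$ colors.
\end{lemma}

\begin{proof}
For $R\subseteq F$, let $\partial R$ be the set of edges of $F\setminus R$ that cross an edge of~$R$. We color $F$ by a recursive procedure. At every moment, the uncolored edges are partitioned into \emph{tasks}. Each task~$R$ has its own set of \emph{active} vertices and its own injective map~$\varphi$ from this set to the $3s$ colors. We maintain the following invariant.
\begin{enumerate}[label=(I\arabic*),leftmargin=*]
\item Every edge of $\partial R$ is already colored, its owner $x$ is active, and its color is~$\varphi(x)$.
\end{enumerate}
In particular, edges in different tasks do not cross. The recursion proceeds in \emph{phases} of $d$ \emph{rounds} each. At the start of a phase we require in addition:
\begin{enumerate}[label=(I\arabic*),leftmargin=*,start=2]
\item The set of active vertices is $X\cup Y$, where $|X|,|Y|\le s$, and every edge of $\partial R$ has an endpoint in~$Y$.
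\end{enumerate}
Initially there is the single task $R=F$ with $X=Y=\emptyset$. Both invariants hold, as $\partial F=\emptyset$.

\smallskip\noindent\emph{Starting a phase.}
Let $R_0\neq\emptyset$ be a task that satisfies (I1) and~(I2). Let $W$ be the set consisting of
\begin{itemize}[nosep]
\item the vertices of $Y$,
\item the anchors of all edges that join a vertex of $X$ to a vertex of $Y$, and
\item one endpoint of one edge of $R_0$.
\end{itemize}
At most $s^2$ edges join $X$ to~$Y$, so $|W|<2^d$ by~\eqref{eq:size}. The sets $X$, $Y$, and $W$ stay fixed for all tasks that descend from~$R_0$ during this phase.

After $j$ rounds of the phase, each such task~$R$ carries an edge set~$D$ with $R\subseteq D\subseteq F$ and a vertex set~$Z$. Note that $D$ may contain edges that are already colored. These sets satisfy:
\begin{enumerate}[label=(I\arabic*),leftmargin=*,start=3]
\item The set of active vertices is $X\cup Y\cup Z$, and $|Z|\le jK$.
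\item At most $|W|/2^j$ vertices of $W$ are incident to $D$.
\item Every edge of $F\setminus D$ that meets an edge of $D$ has an endpoint in~$Z$.
\item The owner of every edge of $R_0\cap\partial R$ lies in~$Z$.
\end{enumerate}
For $j=0$ we take $R=R_0$, $D=F$, and $Z=\emptyset$.

\smallskip\noindent\emph{A round.}
Consider a task $R$ after $j<d$ rounds. Apply Corollary~\ref{cor:sep} to~$F$ and to the set of those vertices of~$W$ that are incident to~$D$. Let $Z'$ be the resulting set of at most $K$ vertices. Make the vertices of~$Z'$ active, and extend $\varphi$ injectively to those that were not active before. This is possible because there are now at most $2s+(j+1)K\le3s$ active vertices.

For each edge of~$R$ with an endpoint in~$Z'$, choose such an endpoint~$z$ as its owner and give the edge the color~$\varphi(z)$. This keeps the coloring valid. Indeed, a colored edge that crosses a newly colored edge either belongs to $\partial R$ or has just been colored itself. In both cases its color is the value of $\varphi$ at its owner. Since $\varphi$ is injective, the two edges have the same color only if they have the same owner.

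Now replace $R$ by one task $R'=R\cap D'$ for each component $D'$ of $D-Z'$ that intersects~$R$. These tasks partition the uncolored edges of~$R$. The task~$R'$ receives the sets $D'$ and $Z\cup Z'$ and a copy of~$\varphi$.

We check the invariants for~$R'$. Condition~(I3) is clear, and (I4) follows from the choice of~$Z'$. For the others, observe that
\begin{equation}
\label{eq:leave}
 \text{every edge of $D\setminus D'$ that meets an edge of $D'$ has an endpoint in $Z'$,}
\end{equation}
since otherwise it would belong to the component~$D'$. Together with (I5) for~$D$, this gives (I5) for~$D'$. An edge of $\partial R'$ lies in $\partial R$ or in $R\setminus R'$. In the first case, it satisfies (I1) and~(I6) as before. In the second case it lies in $D\setminus D'$, so by~\eqref{eq:leave} it has just been colored and has its owner in~$Z'$. Thus (I1) and~(I6) hold for~$R'$.

\smallskip\noindent\emph{Ending a phase.}
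Consider a task $R$ after $d$ rounds. We have $|Z|\le s$ by~(I3). By (I4) and $|W|<2^d$, no vertex of~$W$ is incident to~$D$. We claim that
\begin{equation}
\label{eq:claim}
 \text{every edge $e\in\partial R$ has an endpoint in $Z$ and has its owner in $Y\cup Z$.}
\end{equation}
If $e\in R_0$, this follows from~(I6). Otherwise $e\in\partial R_0$. Let $g\in R\subseteq D$ be an edge that crosses~$e$. By~(I2), the edge~$e$ has an endpoint in $Y\subseteq W$, so $e\notin D$. Since $e$ meets~$g$, it has an endpoint in~$Z$ by~(I5).

By (I1) and (I2) for~$R_0$, the owner of~$e$ lies in $X\cup Y$. Suppose that it is not in~$Y$. Then $e$ joins its owner in~$X$ to its other endpoint in~$Y$, so $A(e)\subseteq W$. But $g$ has an endpoint in $A(e)$, and no vertex of~$W$ is incident to~$D$. This contradiction proves~\eqref{eq:claim}.

We now deactivate all vertices outside $Y\cup Z$, which frees their colors. By~\eqref{eq:claim}, the task~$R$ satisfies (I1) and~(I2) with $(Y,Z)$ in the role of $(X,Y)$, and so it can start a new phase. Finally, $W$ is incident to $R_0$ but not to~$R$, so $R$ is a proper subset of~$R_0$. The recursion therefore terminates, and at that point all of $F$ is colored. \qed
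\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
Color each layer by Lemma~\ref{lem:key}, using one set of $3s$ colors for all even layers and a disjoint set for all odd layers. Edges in distinct layers of the same parity do not cross. We obtain an owner coloring with $6s=54(k+2)\,d$ colors. \qed
\end{proof}

The coloring of Corollary~\ref{cor:simple} can be computed in polynomial time from the list of crossing pairs alone. Anchors are obtained from maximal matchings, and the paths of Lemma~\ref{lem:paths} are found by trying all triples of root paths. The tasks at any depth of the recursion are disjoint, and the depth is at most $d$ times the number of edges.

\section{Linearly many colors do not suffice}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
Let $L\ge2$, and let $m$ be a positive multiple of~$L^{2L}$. There is a simple straight-line $2m$-cover-planar drawing $\Gamma$ of a disjoint union of copies of $K_{m,Lm}$ such that $\chi(\Gamma)\ge Lm/4$.
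\end{theorem}

\begin{corollary}
\label{cor:lower}
For all $k\ge32$ there is a simple straight-line $k$-cover-planar drawing of a bipartite graph of thickness at most $\lceil k/4\rceil$ that requires
\[
  \left(\frac1{32}-o(1)\right)\frac{k\log k}{\log\log k}
\]
colors. In particular, $f(k)=\Omega(k\log k/\log\log k)$.
\end{corollary}

\begin{proof}
Let $L$ be the largest integer with $2L^{2L}\le k$. Then $L\ge2$ and $L=(\frac12+o(1))\log k/\log\log k$. Let $m$ be the largest multiple of $L^{2L}$ with $2m\le k$, so that $m>k/4$. The drawing from Theorem~\ref{thm:lower} requires more than $Lk/16$ colors. Its graph has thickness at most $\lceil m/2\rceil\le\lceil k/4\rceil$, because $K_{2,Lm}$ is planar. \qed
\end{proof}

The idea is as follows. In any proper coloring of $K_{m,Lm}$ with few colors, an average vertex of degree~$m$ sees $\Omega(m)$ colors on its edges. Yet crossing all of these edges costs only one anchor. We let $L$ such fans from different copies cross each other. For an averaging argument to apply, all vertices of degree~$m$ must take part in such configurations, and we must arrange this without creating too many other crossings. The next lemma provides the layout.

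Put $B=L^2$, and consider the complete $B$-ary rooted tree whose leaves have depth~$L$. By an \emph{ancestor} of a node we always mean a proper ancestor. We write $\lca(w,w')$ for the last common node of the paths from the root to $w$ and to~$w'$; in particular, $\lca(w,w)=w$.

\begin{lemma}
\label{lem:layout}
For each $j\in\{0,\dots,L\}$ there are points $p_w$, for the nodes $w$ of depth~$j$, and points $s_u$, for the nodes $u$ of smaller depth, such that the segments $s_up_w$, where $u$ is an ancestor of $w$, have the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $s_up_w$ intersects $s_vp_{w'}$ and $u\neq v$, then both $u$ and $v$ are ancestors of $\lca(w,w')$.
\item The points $p_w$ are distinct, and $p_w$ lies on no segment $s_up_{w'}$ with $w'\neq w$.
\item For each $w$, the vectors from $p_w$ to the points $s_u$ of its ancestors are nonzero, have distinct directions, and lie in a common open half-plane.
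\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on~$j$. For $j=0$ there is one point and no segment. Suppose that the points for some $j<L$ are given. By~(b), we can choose pairwise disjoint closed disks~$\Delta_w$ centered at the points~$p_w$ such that $\Delta_w$ avoids all segments $s_up_{w'}$ with $w'\ne w$.

Fix a node $w$ of depth~$j$. By~(c) there is a line $\lambda_w$ through~$p_w$ that has the points~$s_u$ of all ancestors of~$w$ strictly on one side. Think of $\lambda_w$ as horizontal, with these points above it. Seen from~$p_w$, they lie at angles in $(0,\beta)$ for some $\beta<\pi$. Place $s_w$ in $\Delta_w$ so that it is seen from~$p_w$ at an angle in $(\beta-\pi,0)$. Then $s_w$ is strictly below~$\lambda_w$, and the directions to $s_w$ and to the old points~$s_u$ are distinct and still lie in an open half-plane.

Having placed all points $s_w$, replace each $p_w$ by $B$ distinct points~$p_c$ on~$\lambda_w$, one for each child $c$ of~$w$. Each old segment $s_up_w$ is thereby replaced by the $B$ segments $s_up_c$. We choose the new points so close to~$p_w$ that they lie in $\Delta_w$ and satisfy~(c), that replacements of disjoint segments are disjoint, and that replacements of segments avoiding a disk still avoid it.

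Each segment $s_wp_c$ lies in~$\Delta_w$. Hence the only segments that intersect~$\Delta_w$ are those ending at the point $p_c$ of a child $c$ of~$w$. Such a segment intersects $\lambda_w$ only in~$p_c$, which proves~(b). Apart from this point, it lies below $\lambda_w$ if it starts at~$s_w$, and above $\lambda_w$ otherwise.

It remains to check~(a). If $s_wp_c$ intersects $s_vp_{c'}$ with $v\neq w$, then the preceding paragraph shows that $c'=c$, and both $v$ and $w$ are ancestors of $\lca(c,c')=c$. Otherwise the two intersecting segments $s_up_c$ and $s_vp_{c'}$ replace old segments $s_up_w$ and $s_vp_{w'}$, which must intersect as well. By induction, $u$ and $v$ are ancestors of $\lca(w,w')$, and hence of $\lca(c,c')$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Put $n=Lm$, and note that $B^L=L^{2L}$ divides~$n$. For each internal node~$u$ of the tree we take a copy $\G_u$ of $K_{m,n}$. We call the vertices in its part of size~$m$ \emph{heads}, and the other $n$ vertices \emph{tails}. We assign the tails of $\G_u$ to the leaves below~$u$, with the same number of tails for each leaf.

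\smallskip\noindent\emph{The drawing.}
Take the points of Lemma~\ref{lem:layout} for $j=L$. Extend every segment $s_up_\ell$ slightly beyond~$p_\ell$, to a point~$q_{u,\ell}$, so that disjoint segments remain disjoint. By~(c), for each leaf~$\ell$ the $L$ extended segments through $p_\ell$ pairwise cross transversally in this point. Place the heads of $\G_u$ very close to~$s_u$, and place the tails of $\G_u$ assigned to $\ell$ very close to~$q_{u,\ell}$. Choose all vertices in general position and draw all edges straight. This gives a simple drawing~$\Gamma$.

Disjointness and transversal crossings of segments persist under small perturbations. So if $u\neq v$, an edge $e$ of $\G_u$ has its tail assigned to~$\ell$, and an edge $e'$ of $\G_v$ has its tail assigned to~$\ell'$, then:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item if $e$ and $e'$ cross, then $u$ and $v$ are ancestors of $\lca(\ell,\ell')$;
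\item if $\ell=\ell'$, then $e$ and $e'$ cross.
\end{enumerate}

\smallskip\noindent\emph{The number of anchors.}
Let $e$ be an edge of $\G_u$ whose tail is assigned to~$\ell$. The edges of $\G_u$ that cross~$e$ are covered by the $m$ heads of~$\G_u$. Suppose that an edge $e'$ of $\G_v$ with $v\neq u$ crosses~$e$. By~(i), the node $v$ is one of the $L-1$ ancestors of~$\ell$ other than~$u$. Moreover, the tail of $e'$ is assigned to a leaf in the subtree of that child of~$v$ whose subtree contains~$\ell$. Exactly $n/B$ tails of $\G_v$ have this property. Hence the edges crossing~$e$ are covered by at most
\[
  m+(L-1)\,\frac nB=m+\frac{L-1}{L}\,m\le 2m
\]
vertices, and $\Gamma$ is $2m$-cover-planar.

\smallskip\noindent\emph{The number of colors.}
Suppose that $\Gamma$ has a proper coloring with $C<n/4$ colors. For a tail~$y$, let $c(y)$ be the number of distinct colors on the edges at~$y$. Fix an internal node~$u$, and let $n_i$ be the number of tails of~$\G_u$ incident to an edge of color~$i$. The edges of color~$i$ in~$\G_u$ form a planar bipartite graph with at most $m+n_i$ vertices, so there are at most $2(m+n_i)$ of them. Summing over all colors gives
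\[
  mn\le 2mC+2\sum_i n_i=2mC+2\sum_y c(y),
\]
where $y$ ranges over the tails of~$\G_u$. The average of $c(y)$ over these tails is therefore at least $m/2-mC/n>m/4$.

Now choose a leaf $\ell$ uniformly at random, and let $u_0,\dots,u_{L-1}$ be its ancestors. For each~$j$, choose $y_j$ uniformly among the tails of $\G_{u_j}$ assigned to~$\ell$. Conditioned on~$u_j$, the vertex $y_j$ is uniformly distributed over all tails of~$\G_{u_j}$. So the expected value of $\sum_j c(y_j)$ exceeds $Lm/4=n/4$.

On the other hand, by~(ii), every edge at $y_i$ crosses every edge at $y_j$ whenever $i\neq j$. The sets of colors at $y_0,\dots,y_{L-1}$ are thus pairwise disjoint, and $\sum_j c(y_j)\le C<n/4$ for every outcome. This contradiction shows that $\chi(\Gamma)\ge n/4=Lm/4$. \qed
\end{proof}

\section{Open problems}
\label{sec:open}

The following questions remain.
\begin{enumerate}
\item Is $f(k)=\Theta(k\log k/\log\log k)$? We expect so, but have no proof. An improved upper bound would have to use the plane in some way beyond Corollary~\ref{cor:sep}, which is all that Lemma~\ref{lem:key} needs apart from the anchors.
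\item Do $O(k)$ colors suffice for straight-line $k$-matching-planar drawings with the vertices in convex position? Our construction does not have this form. If only the number of pairwise crossing edges is bounded by~$k$, the answer in convex position is $\Theta(k\log k)$~\cite{davies}.
\item Does every graph with a simple $k$-matching-planar drawing have a \emph{possibly different} simple $O(k)$-matching-planar drawing that can be properly colored with $O(k)$ colors?
\item Is there a fan-planar or a $2$-planar graph of thickness three~\cite{CPS}?
\end{enumerate}

\end{document}
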